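\documentclass[]{amsart}
\usepackage[]{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\z}{{\mathfrak z}}
\newcommand{\A}{{\mathfrak a}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\Alb}{\operatorname{Alb}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{con}{Construction}

\begin{document}

\title{Maps from K\"ahler manifolds to solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every continuous map from a compact K\"ahler manifold to a solvmanifold
is homotopic to a nonsurjective map, unless the solvmanifold is finitely
covered by a torus. The solvmanifolds which receive an essential map from
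a Zariski open subset of a compact K\"ahler manifold are also determined.
\end{abstract}

\maketitle

Throughout this note, $S$ is a closed aspherical manifold whose
fundamental group $\Gamma$ is virtually solvable. Compact solvmanifolds
are the main examples. Arapura \cite{a2} classified the solvmanifolds which
carry a K\"ahler structure, not assumed invariant, and found that they are
finite quotients of complex tori; see also Hasegawa \cite{h2}. Baues and
Cort\'es \cite{bc} extended this to all $S$. Our aim is to show that
the obstruction survives when the K\"ahler manifold is only mapped to $S$.
If $\Gamma$ is not virtually abelian, then every continuous map
from a compact K\"ahler manifold to $S$ can be deformed so as to miss a
point (theorem \ref{thm:1}). Nothing is assumed about the dimension or the
fundamental group of the source, and it may have normal singularities.
The earlier theorems come from the identity map. Among the new
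consequences, such an $S$ is neither dominated by a compact K\"ahler
manifold nor a retract of one. When the source is allowed to be open, more
targets occur, and we list them (theorem \ref{thm:2}).

The model for theorem \ref{thm:1} is the result of Carlson and Toledo
\cite{ct} on maps to non-Hermitian locally symmetric spaces, and we
borrow from that subject the use of abelian subspaces. Restrictions on
solvable K\"ahler groups \cite{an, dz} do not apply directly, because
every finitely generated group is a quotient of a surface group. We use
instead the factorization of affine representations through curves, which
is familiar from \cite{a1, c, dz}. For maps of nonzero degree to
nilmanifolds, the conclusion already follows from Hasegawa's nonformality
theorem \cite{h1} and the fact that formality passes to dominated
manifolds \cite{msz}. That argument says nothing about the formal
solvmanifolds which are not finite quotients of tori. The closest work to
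theorem \ref{thm:2} is that of Rogov \cite{ro}, who uses higher Albanese
maps to show that a nilpotent fundamental group of an aspherical normal
variety has class at most two, and that of Shimoji \cite{sh} on
quasi-projective nilmanifolds.

We begin with some terminology. All spaces called $X$ are connected.
A {\em quasi-K\"ahler manifold} is the complement of a normal crossing
divisor, possibly empty, in a compact K\"ahler manifold. A {\em Fujiki
space} will mean a normal compact complex space bimeromorphic to a compact
K\"ahler manifold. It has a K\"ahler resolution $X'\to X$. The fibers of
the resolution are connected, and $\pi_1(X')\to\pi_1(X)$ is onto. Both
classes are closed under finite unramified covers.

The group $\Gamma$ is torsion free and virtually polycyclic \cite{bi}.
We write $h(H)$ for the Hirsch length of a virtually polycyclic group $H$.
If $H$ is torsion free, it is a Poincar\'e duality group of
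dimension $h(H)$. In particular $h=h(\Gamma)$ is the dimension of $S$,
and $h\ge 3$ unless $\Gamma$ is virtually abelian.

Call a map $f:X\to S$ {\em compressible} if it is homotopic to a map which
is not surjective. Call it {\em essential} if
$$f^*:H^h(S,M)\to H^h(X,f^*M)$$
is nonzero for some local system $M$ of real vector spaces, of any rank.
An essential map is not compressible, since a punctured $h$-manifold has no
cohomology in degree $h$. Maps of nonzero degree and retractions are
essential. So are projections of bundles with compact fiber $F$: for
$M=\R\Gamma$, the map above is
$H^h_c(\tilde S)\to H^h_c(\tilde S\times F)$. Here $\tilde S$ is the
universal cover. We write $\tilde X\to X$ for its pullback under $f$.

Suppose that $h\ge 3$ and $p\in S$. The pair $(S,S-p)$ is $(h-1)$-connected,
and its $h$th homotopy group is $\Z\Gamma$. Obstruction theory gives the
following criterion.
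\begin{enumerate}
\item[($*$)] $f$ is compressible if it factors, up to homotopy, through a
map $E\to S$ such that $H^i(E,M)=0$ for all $i>h$ and all $\Gamma$-modules
$M$, and $H^h(S,\Z\Gamma)\to H^h(E,\Z\Gamma)$ is zero.
\end{enumerate}
This allows us to assume that $f$ is onto on $\pi_1$ when proving
compressibility. If the image has infinite index, take $E$ to be the
corresponding cover of $S$. If the index is finite and the lift of $f$ to
that cover is compressible, take $E$ to be the cover with a point removed.

\begin{lemma}\label{lemma:dim}
Assume $h\ge 3$. Let $Q=\Gamma/K$ be a quotient of $\Gamma$ acting properly
and simplicially on a complex $\tilde Y$ of dimension $d$, and let
$\tilde X\to\tilde Y$ be a $\Gamma$-equivariant map. Then $f$ is
compressible in each of the following cases.
\begin{enumerate}
\item[(a)] $d<h(Q)$.
\item[(b)] $d=h(Q)$, and $H^d(Q_0,\Z Q_0)\to H^d(\tilde Y/Q_0,\Z Q_0)$ is
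zero for some torsion free subgroup $Q_0\subset Q$ of finite index.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $f$ factors through $E=(\tilde Y\times\tilde S)/\Gamma$. The
stabilizer in $\Gamma$ of a simplex of $\tilde Y$ is a torsion free finite
extension of $K$, so it has cohomological dimension $h(K)$. The spectral
sequence of the skeletal filtration \cite[VII.7]{b} gives $H^i(E,M)=0$ for
$i>d+h(K)$. Since $h=h(K)+h(Q)$, case (a) follows from ($*$).

In case (b), it remains to see that $H^h(S,\Z\Gamma)\to H^h(E,\Z\Gamma)$
vanishes. By Shapiro's lemma we may replace $\Gamma$ by the preimage of
$Q_0$, so assume $Q=Q_0$. Then $E\to\tilde Y/Q$ is, up to homotopy, the
pullback of the fibration $S\to K(Q,1)$. By Poincar\'e duality for $K$,
the group $H^q(K,\Z\Gamma)$ is zero for $q\ne h(K)$, and is a free
$\Z Q$-module of rank one for $q=h(K)$. The Leray spectral sequences
therefore identify our map with the one in (b).
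\end{proof}

The spaces $\tilde Y$ to which we apply this are coverings of analytic
spaces with a finite group action, so they have invariant triangulations.
The next three lemmas dispose of the groups which are not virtually
nilpotent. A homomorphism $\rho$ to $\Aff(\C)=\C\rtimes\C^*$ will be called
{\em hyperbolic} if its image is nonabelian, and its linear part $\lambda$
is not unitary and has torsion free image. The image of $\rho$ is then
torsion free.

\begin{lemma}\label{lemma:aff}
If $\Gamma$ is not virtually nilpotent, then a normal subgroup $\Gamma_0$
of finite index has a hyperbolic homomorphism to $\Aff(\C)$. Its image has
Hirsch length at least $3$.
\end{lemma}

\begin{proof}
By a theorem of Malcev \cite{se}, there is a subgroup $\Gamma_1$ of finite
index such that $N=[\Gamma_1,\Gamma_1]$ is nilpotent. Consider the action
of the abelian group $\Gamma_1/N$ on $H_1(N,\C)$. Its eigenvalues are
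algebraic integers, and are permuted by the Galois group. If all had
modulus one, they would be roots of unity by Kronecker's theorem. A
subgroup of finite index would then act unipotently on $H_1(N,\Q)$, hence
on the Malcev Lie algebra of $N$, and would be nilpotent. So there is a
nonunitary character $\lambda$ and a nonzero equivariant homomorphism
$N\to\C_\lambda$. This extends to a cocycle on $\Gamma_1$, because
$H^2(\Gamma_1/N,\C_\lambda)=0$. We obtain a homomorphism to $\Aff(\C)$ whose
image contains a nontrivial translation. Restrict it to a subgroup
$\Gamma_0$ of finite index, normal in $\Gamma$, with $\lambda(\Gamma_0)$
torsion free.

The translations in the image form a nonzero subgroup of $\C$ which is
preserved by a number of modulus different from one and by its inverse.
This subgroup is finitely generated and not cyclic, so it has rank at
least $2$. The linear part contributes at least $1$ more.
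\end{proof}

We need two results from Hodge theory. The first is the structure theorem
of Arapura \cite[V.1.6]{a1}; see also \cite{bw}. Let $X$ be
quasi-K\"ahler, and let $\lambda$ be a nonunitary character with
$H^1(X,\C_\lambda)\ne0$. Then $\lambda$ is the product of a torsion
character and a character pulled back by a holomorphic surjection
$g:X\to C$. Here $C$ is a smooth algebraic curve, the general fiber of $g$ is
connected, and $g$ extends to suitable compactifications. The second is
due to Deligne \cite[1.12, 1.13]{d}. On a smooth algebraic variety, the
local system of a polarizable complex variation of Hodge structure is
semisimple, and its irreducible summands again underlie such variations.
In particular, the summands of rank one are unitary.

\begin{lemma}\label{lemma:pencil}
Let $X$ be a quasi-K\"ahler manifold or a Fujiki space. A hyperbolic
homomorphism $\rho:\pi_1(X)\to\Aff(\C)$ factors through the map on
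fundamental groups induced by a holomorphic surjection $g:X\to C$ onto a
smooth algebraic curve. In the first case $g$ extends to
compactifications.
\end{lemma}

\begin{proof}
Suppose first that $X$ is quasi-K\"ahler. As $\rho$ is nonabelian, we have
$H^1(X,\C_\lambda)\neq 0$, and the structure theorem provides $g$. Choose a
Zariski open set $C^0\subset C$ over which $g$ and its compactification are
smooth fiber bundles, with fibers $F\subset\bar F$. The character $\lambda$
is torsion on $\pi_1(F)$, hence trivial. Thus $\lambda$ descends to
$\pi_1(C^0)$, and $\rho|_{\pi_1(F)}$ defines a map of local systems
$H_1(F,\C)\to\C_\lambda$ on $C^0$. Now $H_1(F,\C)$ is an extension of
$H_1(\bar F,\C)$ by a local system with finite monodromy, spanned by the
loops around the boundary. The K\"ahler class polarizes $H_1(\bar F,\C)$.
By Deligne's theorem the nonunitary $\C_\lambda$ is not a quotient of
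$H_1(F,\C)$. So $\rho$ is trivial on $\pi_1(F)$, and it descends to
$\pi_1(C^0)$.

For $c\in C-C^0$, some disc in $X$ maps onto a neighborhood of $c$
as a cover branched only over $c$. Hence a power of the loop around $c$ is
killed by $\rho$. The image of $\rho$ is torsion free, so the loop itself is
killed, and $\rho$ descends to $\pi_1(C)$.

If $X$ is a Fujiki space, apply this to a K\"ahler resolution $X'$. Let $W$
be an irreducible component of a fiber of $X'\to X$. Then $\rho$ is trivial
on $\pi_1(W)$. If $g|_W$ were not constant, then $\pi_1(W)$ would map onto a
subgroup of finite index in $\pi_1(C)$, and $\rho$ would have finite image.
So $g$ is constant on the fibers of $X'\to X$, and it descends to $X$ by
normality.
\end{proof}

\begin{lemma}\label{lemma:nonnil}
If $\Gamma$ is not virtually nilpotent, then every map to $S$ from a
quasi-K\"ahler manifold or a Fujiki space is compressible.
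\end{lemma}

\begin{proof}
Assume that $f:X\to S$ is onto on $\pi_1$. Let $\rho:\Gamma_0\to\Aff(\C)$ be
as in lemma \ref{lemma:aff}, with image $\Delta$. Put $G=\Gamma/\Gamma_0$ and
$X_0=\tilde X/\Gamma_0$. Lemma \ref{lemma:pencil} gives $g:X_0\to C$, a
$\Delta$-covering $\tilde C\to C$, and a $\Gamma_0$-equivariant lift
$\tilde g:\tilde X\to\tilde C$. Let $P\cong\tilde C^{G}$ be the space of
$\Gamma_0$-equivariant maps $\Gamma\to\tilde C$. The group $\Gamma$ acts on
it by right translation, and
$$\tilde X\to P,\qquad x\mapsto(\gamma\mapsto\tilde g(\gamma x))$$
is equivariant. Let $K$ be the intersection of the conjugates of
$\ker\rho$ in $\Gamma$. It acts trivially on $P$, while $\Gamma_0/K$ acts as
a group of deck transformations of $P\to C^G$. So $Q=\Gamma/K$ acts
properly.

Let $Y\subset C^G$ be the Zariski closure of the image of $X_0$, let $r\ge1$
be its complex dimension, and let $\tilde Y\subset P$ be its preimage.
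There are $r$ coordinates for which $X_0\to C^r$ is dominant. The image of
$\pi_1(X_0)$ in $\pi_1(C)^r$ then has finite index, and so does the image of
$\Gamma_0/K$ in $\Delta^r$. Therefore
$$h(Q)\ge 3r>2r=\dim_\R\tilde Y,$$
and lemma \ref{lemma:dim}(a) applies.
\end{proof}

The following examples will account for all the targets that occur.

\begin{con}
Let $L_1,\ldots,L_r$ be holomorphic line bundles on a complex torus $T$,
and let $P$ be the fiber product over $T$ of the complements of their zero
sections. This is a principal $(\C^*)^r$-bundle. It is quasi-K\"ahler,
being Zariski open in the fiber product of the bundles
$\PP(L_i\oplus\mathcal O)$. It is aspherical, and its fundamental group is
the central extension
$$0\to\Z^r\to\pi_1(P)\to\pi_1(T)\to0$$
with class $(c_1(L_1),\ldots,c_1(L_r))$. By the Appell--Humbert theorem,
this can be any $r$-tuple of integral classes of type $(1,1)$. The compact
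examples are the tori themselves.
\end{con}

\begin{thm}\label{thm:1}
Let $S$ be a closed aspherical manifold with virtually solvable fundamental
group $\Gamma$. If $\Gamma$ is not virtually abelian, then every continuous
map to $S$ from a compact K\"ahler manifold, or more generally from a
Fujiki space, is homotopic to a map which is not surjective. If $\Gamma$ is
virtually abelian, there is an essential map from a complex torus to $S$.
\end{thm}

\begin{remark}
Normality cannot be dropped. If $S$ is a subcomplex of the $N$-simplex,
then the moment map retracts the corresponding union of coordinate
subspaces of $\PP^N$ onto $S$. Nor can one always push a map into the
$(h-2)$-skeleton, since three dimensional Nil and Sol torus bundles contain
homologically nontrivial tori.
\end{remark}

\begin{proof}[Proof of theorem]
If $\Gamma$ is virtually abelian, a finite cover of $S$ is homotopy
equivalent to a real torus, which is a retract of a complex torus. This
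gives the last statement.

For the first, we may assume that $f:X\to S$ is onto on $\pi_1$ and, by
lemma \ref{lemma:nonnil}, that $\Gamma$ has a nilpotent normal subgroup
$\Gamma_0$ of finite index. Its real Malcev Lie algebra $\n$ is not abelian.
Write $\n^2=[\n,\n]$ and $\n^3=[\n,\n^2]$, and set
$$\mathfrak k=\{x\in\n\mid[x,\n]\subset\n^3\},\qquad U=\n/\mathfrak k .$$
Then $U$ is a nonzero abelian quotient. The bracket induces an alternating
map $b:U\times U\to\n^2/\n^3$, and no nonzero $x\in U$ has $b(x,U)=0$. The
subgroup $K=\Gamma_0\cap\exp\mathfrak k$ is normal in $\Gamma$, and
$\Lambda=\Gamma_0/K$ is a lattice in $U$. Let $G=\Gamma/\Gamma_0$. Since
$H^2(G,U)=0$, the translation action of $\Lambda$ extends to a proper affine
action of $Q=\Gamma/K$ on $U$. Put $T=U/\Lambda$. The components of $b$ are
constant $2$-forms on $T$. They are exact in the Lie algebra complex of
$\n$, so their classes vanish in $H^2(\Gamma_0,\R)$.

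Let $X'\to X$ be a K\"ahler resolution, let $\tilde X'$ be its
$\Gamma$-cover, and put $X_0'=\tilde X'/\Gamma_0$. By Hodge theory there is a
$\Gamma_0$-equivariant map $F:\tilde X'\to U$ with
$$dF=\theta+\bar\theta,$$
where $\theta$ is a holomorphic $U_\C$-valued $1$-form on $X_0'$. After
averaging over $G$, we may assume that $F$ is $\Gamma$-equivariant. It is
pluriharmonic, hence constant on the fibers of $\tilde X'\to\tilde X$, and so
it descends to $\tilde X$. The form $b(dF,dF)$ is exact on $X_0'$. Its
$(2,0)$ part $b(\theta,\theta)$ is therefore a holomorphic form with zero
class, and must vanish. Thus at each point $x$ the space
$\A_x=\theta(T^{1,0}_x)$ is isotropic for $b$. The complexified image of
$dF_x$ is $\A_x+\bar\A_x$.

Suppose that $dF$ is nowhere surjective. By Sard's theorem $F$ misses a
point $p$, and hence its orbit. Take $\tilde Y=U-Qp$. Then $\tilde Y/\Lambda$
is a punctured torus, which has no top degree cohomology, and lemma
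\ref{lemma:dim}(b) finishes the proof.

Now suppose that $dF_x$ is surjective for some $x$. At any such point, a
vector in $\A_x\cap\bar\A_x$ is $b$-orthogonal to $\A_x+\bar\A_x=U_\C$, so it
is zero. Hence $\dim U=2m$ is even, and $\ker dF_x=\ker\theta_x$ is a complex
subspace of codimension $m$. It follows that the regular fibers of the map
$X_0'\to T$ induced by $F$ are compact complex submanifolds of codimension
$m$. They fill a nonempty open set.

This map is the composite of the Albanese map and an affine map
$\Alb(X_0')\to T$ of real tori. Let $B$ be the largest complex subtorus in
the kernel of the linear part of the latter, and let
$$X_0'\to Y_0\to\Alb(X_0')/B$$
be the Stein factorization. Let $W\subset X_0'$ be a connected compact
analytic set which maps to a point of $T$. The differences of points of $W$
generate a complex subtorus of $\Alb(X_0')$, which must lie in $B$. So $W$
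maps to a point of $Y_0$. Applied to the regular fibers, this shows that
$\dim Y_0=m$. Applied to the fibers of the resolution, it shows that
$X_0'\to Y_0$ factors through $\tilde X/\Gamma_0$. The group $G$ acts on
$Y_0$, compatibly with its action on $T$. Therefore $Q$ acts properly on
$$\tilde Y=Y_0\times_TU,$$
and we have an equivariant map $\tilde X\to\tilde Y$.

The space $\tilde Y$ is normal and connected, hence irreducible.
Consequently
$$H^{2m}(Y_0,\Z\Lambda)=H^{2m}_c(\tilde Y,\Z)=\Z,$$
and the map in lemma \ref{lemma:dim}(b) is multiplication by the degree
$\delta$ of $Y_0\to T$. We claim that $\delta=0$. Let $\omega$ be a K\"ahler
form on $X_0'$, let $n=\dim X$, and let $\vol_T$ be the invariant volume form
of total mass one. If $W$ is a general fiber of $X_0'\to Y_0$, then
$$\int_{X_0'}F^*\vol_T\wedge\,\omega^{n-m}=\delta\int_W\omega^{n-m}.$$
In an exterior algebra, every nonzero element divides the volume form. So
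$\vol_T$ is a multiple of a component of $b$, and $F^*\vol_T$ is exact. The
left side vanishes, which proves the claim and the theorem.
\end{proof}

\begin{cor}
Suppose that $\Gamma$ is not virtually abelian. Then no closed manifold
which has a map of nonzero degree to $S$, or retracts onto $S$, or is a
fiber bundle over $S$, is homotopy equivalent to a compact K\"ahler
manifold. An oriented $S$ is the target of a map of nonzero degree from a
compact K\"ahler manifold of the same dimension if and only if $h$ is even
and $\Gamma$ is virtually abelian.
\end{cor}

\begin{proof}
All of these maps are essential. For the sufficiency in the last statement,
use a finite cover of $S$ which is homotopy equivalent to a torus.
\end{proof}

\begin{cor}
Let $X$ be a compact complex space, with arbitrary singularities, whose
irreducible components are bimeromorphic to compact K\"ahler manifolds. If
$X$ is homotopy equivalent to $S$, then $\Gamma$ is virtually abelian.
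\end{cor}

\begin{proof}
Pass to a cover on which $S$ is orientable. If $n=\dim_\C X$, then the top
nonzero rational homology group of $X$ is in degree $2n$, and is spanned by
the $n$-dimensional components. So $h=2n$, and a K\"ahler resolution of such
a component maps to $S$ with nonzero degree.
\end{proof}

The classification up to biholomorphism takes the following form.

\begin{cor}
Let $X$ be a compact K\"ahler manifold of real dimension $h$, and let
$f:X\to S$ be a map of nonzero degree which is an isomorphism on $\pi_1$.
Then $S$ is homotopy equivalent to a quotient $T/G$ of a complex torus by a
finite group acting freely, in such a way that $f$ is homotopic to a
holomorphic map $X\to T/G$. This map is bimeromorphic if $f$ has degree
$\pm1$, and biholomorphic if $f$ is a homotopy equivalence.
\end{cor}

\begin{proof}
By the theorem, $\Gamma$ has a normal subgroup $\Gamma_0\cong\Z^h$ of finite
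index. Let $X_0$ be the corresponding cover and $T=\Alb(X_0)$. The group
$G=\Gamma/\Gamma_0$ acts on $T$ so that the Albanese map is equivariant. The
lifted action of $\Gamma$ on the universal cover of $T$ is proper, and hence
free because $\Gamma$ is torsion free. So $T/G$ is a $K(\Gamma,1)$, and
$X\to T/G$ is homotopic to $f$. A holomorphic map of degree one is
bimeromorphic. If $f$ is a homotopy equivalence, then a K\"ahler class of
$X$ is pulled back from $T/G$. The map is then also finite, and so it is an
isomorphism.
\end{proof}

We turn to open manifolds. Here we work with essential maps.

\begin{thm}\label{thm:2}
Let $S$ be a closed aspherical manifold with virtually solvable fundamental
group $\Gamma$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is an essential map from a quasi-K\"ahler manifold to $S$.
\item[(b)] $\Gamma$ has a nilpotent subgroup of finite index whose real
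Malcev Lie algebra $\n$, with center $\z$, satisfies the following:
$[\n,\n]\subset\z$, and $\n/\z$ has a complex structure $J$ with
$[Jx,Jy]=[x,y]$.
\item[(c)] A finite cover of $S$ is homotopy equivalent to one of the
manifolds of Construction 1.
\end{enumerate}
\end{thm}

The proof requires a reduction to coefficients of finite rank. This is an
instance of the Artin--Rees property of nilpotent group rings.

\begin{lemma}\label{lemma:AR}
Suppose that $\Gamma$ is nilpotent and $X$ has the homotopy type of a finite
complex. If $f$ is essential, then $f^*$ is nonzero on $H^h(S,M)$ for some
finite dimensional unipotent $\Gamma$-module $M$.
\end{lemma}

\begin{proof}
By Poincar\'e duality, $H^h(S,\R\Gamma)$ is a trivial one dimensional right
module, and every class in any $H^h(S,M)$ is the image of its generator $u$
under a map $\R\Gamma\to M$. So $c=f^*u$ is nonzero. It is a fixed vector in
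the quotient $P$ of the cellular cochains $C^h(X,\R\Gamma)$ by the
coboundaries. This is a finitely generated module over the Noetherian ring
$\R\Gamma$. Divide $P$ by a submodule which is maximal among those not
containing $c$. In the quotient $P'$, every nonzero submodule contains $c$.

We claim that any finitely generated module with this property is killed by
a power of the augmentation ideal $I$. This is clear for the trivial group.
In general, choose a central element $z\neq 1$ with
$\Gamma/\langle z\rangle$ torsion free. For large $j$, the kernel and image
of $(z-1)^j$ on $P'$ meet in zero. The kernel contains $c$, so the image is
zero. Thus $P'$ has a finite filtration whose quotients embed in
$\ker(z-1)$. This is a module of the same kind over
$\Gamma/\langle z\rangle$, and the claim follows by induction on the Hirsch
length.

Therefore $c$ is nonzero in $P/PI^j$ for some $j$, and we can take
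$M=\R\Gamma/I^j$.
\end{proof}

We also use Morgan's model. Let $X=\bar X-\bigcup D_j$, where $\bar X$ is
compact K\"ahler and the divisor has simple normal crossings. Put
$D_I=\bigcap_{j\in I}D_j$ and $D_\emptyset=\bar X$. The Gysin algebra is
$$A=\bigoplus_I H^*(D_I,\R)\,e_I,$$
where $e_I$ is the exterior product of symbols $e_j$ of degree one. Products
are given by restriction and cup product. The differential is given by the
Gysin maps; it vanishes on $H^*(\bar X)$, and $de_j=[D_j]$. The de Rham
algebra of $X$ is connected to $A$ by a chain of quasi-isomorphisms of real
commutative differential graded algebras \cite[\S\S 9, 10]{m}; see also
\cite{ch}. This is proved for mixed Hodge diagrams, so it needs only
that $\bar X$ be K\"ahler.

\begin{proof}[Proof of theorem \ref{thm:2}]
Assume (b), and let $\Gamma_0$ be the nilpotent subgroup. It is a central
extension of a lattice $\Lambda\subset\n/\z$ by a lattice in $\z$. The class
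of the extension is given by the bracket, so it has type $(1,1)$ on the
complex torus $(\n/\z,J)/\Lambda$. This gives (c). Clearly (c) implies (a).

Assume (a). By lemma \ref{lemma:nonnil}, $\Gamma$ is virtually nilpotent.
Finite covers are injective on cohomology with our coefficients, so we may
suppose that $S$ is a nilmanifold with Lie algebra $\n$ and that $f$ is
smooth. Let $M$ be as in lemma \ref{lemma:AR}. It is a nilpotent
$\n$-module, and $H^*(S,M)=H^*(\n,M)$ by Nomizu's theorem \cite{no} and
induction on $\dim M$.

A morphism $\alpha$ from the Lie algebra complex $\bigwedge\n^*$ to a
commutative differential graded algebra $B$ defines a differential
$$d_\alpha(c\otimes v)=dc\otimes v+\sum_i\alpha(x_i^*)\,c\otimes x_iv$$
on $B\otimes M$, where $x_i$ is a basis of $\n$. It also defines a map
$H^*(\n,M)\to H^*(B\otimes M)$. Since $M$ is nilpotent, the kernel of this
map is unchanged by quasi-isomorphisms of $B$, and hence by homotopies of
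$\alpha$. When $B$ is the de Rham algebra of $X$ and $\alpha$ is pullback of
forms, the map is $f^*$. As $\bigwedge\n^*$ is a Sullivan algebra, Morgan's
theorem yields a morphism $\alpha:\bigwedge\n^*\to A$ for which
$H^h(\n,M)\to H^h(A\otimes M)$ is nonzero. Let $\vol$ generate
$\bigwedge^h\n^*$. Every class in $H^h(\n,M)$ has the form $\vol\otimes v$.
Therefore
\begin{equation}\label{eq:key}
\text{no $\eta\in A^{h-1}$ satisfies both $d\eta=\alpha(\vol)$ and
$\eta\cdot\alpha(\n^*)=0$.}
\end{equation}
In particular, $\alpha(\vol)\ne0$.

View $\alpha$ as an element $\xi+\sum e_jN_j$ of $A^1\otimes\n$, with
$\xi\in H^1(\bar X)\otimes\n$ and $N_j\in\n$. We represent $\xi$ by a form
$\theta+\bar\theta$ with $\theta$ holomorphic. For
$\psi\in\bigwedge\n^*$, write $\xi(\psi)$ for the closed form, or its class,
obtained by substituting $\xi$ into $\psi$. The equation
$d\alpha+\frac12[\alpha,\alpha]=0$ has three components. The one in
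$H^2(\bar X)$ says that
\begin{equation}\label{eq:MC}
\sum_j\phi(N_j)[D_j]=\xi(d\phi)\qquad\text{for all }\phi\in\n^*.
\end{equation}
The others lie in $H^1(D_j)$ and $H^0(D_j\cap D_k)$. A holomorphic form with
zero class is zero, so from these and the $(2,0)$ part of \eqref{eq:MC} we
obtain the pointwise identities
\begin{equation}\label{eq:comm}
[\theta,\theta]=0,\qquad[\theta|_{D_j},N_j]=0,\qquad
[N_j,N_k]=0\ \text{ if }D_j\cap D_k\ne\emptyset.
\end{equation}

We first construct $J$. Up to sign, the coefficient of $e_I$ in
$\alpha(\vol)$ is obtained by contracting $\vol$ with the $N_j$, $j\in I$,
substituting $\xi$, and restricting to $D_I$. Some coefficient is nonzero.
So there is a point $x\in D_I$ such that $\xi(T_xD_I)$ and these $N_j$ span
$\n$. By \eqref{eq:comm}, these $N_j$ are central. Let $V=\n/\z$, and let
$\xi_V$ and $\theta_V$ be the projections of $\xi$ and $\theta$. Then $\xi_V$
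maps $T_x\bar X$ onto $V$. By analyticity the same is true on a dense open
subset of $\bar X$. At a point of this set,
$\A=\theta(T^{1,0}\bar X)+\z_\C$ is abelian and $\A+\bar\A=\n_\C$. Hence
$\A\cap\bar\A=\z_\C$. The decomposition
$V_\C=\A/\z_\C\oplus\bar\A/\z_\C$ defines a complex structure with
$[Jx,Jy]=[x,y]$. Writing $\dim V=2m$, we also see that $\theta_V$ has
generic rank $m$, and so has rank at most $m$ everywhere.

It remains to show that $V$ is abelian. Call an index $j$ {\em bad} if
$N_j\notin\z$. We need two facts about bad indices.

\smallskip
{\em (i) If $j$ is bad, then $\theta_V|_{D_j}$ has rank at most $m-1$.}
Choose a nonzero $\ell\in V^*$ which kills the centralizer of $N_j$. By
\eqref{eq:comm}, the form $\ell(\theta)$ restricts to zero on $D_j$. It is not
identically zero on $\bar X$, because $\xi_V$ is generically onto. Suppose
that $\theta_V|_{D_j}$ has rank $m$ at $y$. Near $y$, a primitive of
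$\theta_V$ has constant rank $m$. Its image is a germ of an $m$-dimensional
manifold, which coincides with the image of $D_j$. But $\ell$ is constant on
the latter. So $\ell(\theta)=0$ near $y$, a contradiction.

\smallskip
{\em (ii) If $j\ne k$ are bad and $\theta_V|_{D_j\cap D_k}$ has rank $m-1$
somewhere, then $N_j$ and $N_k$ are proportional in $V$.}
This is a version of Zariski's lemma. The hypothesis forces
$n=\dim X\ge m+1$. Let $\omega$ be a K\"ahler form on $\bar X$, and let
$\nu=\sqrt{-1}\sum\theta_a\wedge\bar\theta_a$, where the $\theta_a$ are the
components of $\theta_V$. Define
$$q(c,c')=\int_{\bar X}c\,c'\,\nu^{m-1}\omega^{n-m-1},\qquad
c,c'\in H^{1,1}(\bar X,\R).$$
If $\nu$ is replaced by a K\"ahler class, this form has exactly one positive
eigenvalue \cite{dn}. Passing to the limit, $q$ has at most one. Since
$q(\nu,\nu)=0$ and $q(\nu,\omega)>0$, it is negative semidefinite on
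$\nu^\perp$. By (i), $\nu^\perp$ contains $[D_s]$ for all bad $s$. Thus the
matrix $q_{st}=q([D_s],[D_t])$, indexed by the bad indices, is negative
semidefinite. Its off diagonal entries are nonnegative, and $q_{jk}>0$.

Let $\phi\in V^*$ and $c_s=\phi(N_s)$. By \eqref{eq:MC} and (i), for bad $t$,
$$\sum_sc_sq_{st}=\int_{D_t}\xi(d\phi)\,\nu^{m-1}\omega^{n-m-1}=0,$$
because $\xi(d\phi)\nu^{m-1}$ is a form of degree $2m$ in the components of
$\theta_V$ and $\bar\theta_V$. So $c$ lies in the kernel of the matrix.
Replacing each $c_s$ by $|c_s|$ cannot decrease the value of the quadratic
form, so $(|c_s|)$ lies in the kernel too. If $c_j=0$, this gives
$\sum_{s\ne j}|c_s|q_{sj}=0$, and therefore $c_k=0$. Thus every $\phi$ which
kills $N_j$ also kills $N_k$, which proves (ii).

\smallskip
Suppose now that $V$ is not abelian. Choose $\phi\in V^*$ with $d\phi\ne0$,
and $\psi\in\bigwedge^{2m-2}V^*$ such that $\vol_V=d\phi\wedge\psi$ is
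nonzero. Put
$$\epsilon=\Big(\sum_j\phi(N_j)e_j\Big)\,\xi(\psi).$$
Only bad indices contribute to the sum. By \eqref{eq:MC}, we have
$d\epsilon=\xi(\vol_V)$. This equals $\alpha(\vol_V)$. Indeed, a term of
$\alpha(\vol_V)$ with $I\ne\emptyset$ can involve only bad indices. By
\eqref{eq:comm}, $\xi(T_xD_I)$ and the $N_j$, $j\in I$, then lie in the
centralizer of a noncentral element. So they do not span $V$, and the term
vanishes.

Next, for $\phi'\in V^*$,
\begin{align*}
\epsilon\cdot\alpha(\phi')={}&\sum_j\phi(N_j)\,e_j\,\xi(\psi\wedge\phi')\\
&+\sum_{j<k}\big(\phi(N_j)\phi'(N_k)-\phi(N_k)\phi'(N_j)\big)\,e_je_k\,\xi(\psi).
\end{align*}
By (i), the forms generated by $\theta_V$ and $\bar\theta_V$ vanish on a bad
$D_j$ in degrees above $2m-2$. So the first sum is zero. In a term of the
second sum with $j$ and $k$ bad, either the coefficient vanishes by (ii), or
$\theta_V$ has rank at most $m-2$ on $D_j\cap D_k$ and $\xi(\psi)$ vanishes
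there. Hence $\epsilon\cdot\alpha(V^*)=0$.

Finally, write $\vol=\vol_V\wedge\,\zeta$, where $\zeta$ is a product of
$\dim\z$ elements of $\n^*$. Both $d\zeta$ and $\zeta\wedge\n^*$ lie in the
ideal generated by $V^*$. So $\eta=\epsilon\,\alpha(\zeta)$ satisfies
$d\eta=\alpha(\vol)$ and $\eta\cdot\alpha(\n^*)=0$. This contradicts
\eqref{eq:key}. Therefore $V$ is abelian, and (b) holds.
\end{proof}

\begin{cor}
If a quasi-K\"ahler manifold is aspherical with virtually polycyclic
fundamental group, then it has a finite cover which is homotopy equivalent
to a principal $(\C^*)^r$-bundle over a complex torus.
\end{cor}

\begin{proof}
A subgroup of finite index in the fundamental group is the fundamental group
of a closed aspherical manifold \cite[4.28]{r}. The resulting homotopy
equivalence is essential.
\end{proof}

The essential map in theorem \ref{thm:2} cannot be replaced by a surjection
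on fundamental groups, or even by an isomorphism; see the three step example
in \cite{pr}. We close by noting two questions which these arguments leave
open.

\begin{itemize}
\item We do not know whether theorem \ref{thm:2} remains true with
``not compressible'' in place of ``essential'', as theorem \ref{thm:1} does.
Lemma \ref{lemma:nonnil} reduces this to virtually nilpotent groups, but
Morgan's model does not detect torsion obstructions.

\item We do not know whether theorem \ref{thm:1} holds when $\Gamma$ is only
assumed to be amenable.
\end{itemize}

\end{document}
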